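\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{urn}{Urn}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cN{\mathcal N}
\newcommand\one{\mathbf 1}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dtv{d_{\mathrm{TV}}}

\title[Stirling permutations and sharp normal approximation]
{Generalized Stirling permutations, stable polynomials and sharp normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson, Kuba and Panholzer \cite{JKP} proved a joint normal limit law for the numbers of $j$-ascents, $j$-descents and $j$-plateaux in a random $k$-Stirling permutation, with $k$ fixed. Here we treat Stirling permutations of an arbitrary multiset. We determine, up to absolute constants, the total variation distance between these parameters (smoothed over unit cubes) and the normal distribution. For $k$-Stirling permutations the distance has order $\min(1,k/\sqrt n)$. The corresponding local limit theorem holds if and only if $k=o(\sqrt n)$, and we find the leading term of its error. The main tool is a two-sided, dimension-free normal approximation for all random vectors with a stable generating polynomial.
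\end{abstract}

\maketitle

\section{Introduction}

A Stirling permutation, as introduced by Gessel and Stanley \cite{GS}, is an arrangement of $1,1,\dots,n,n$ in which no smaller letter stands between two equal letters. The same condition on a multiset $\{1^{k_1},\dots,n^{k_n}\}$ gives the generalized Stirling permutations, see Brenti \cite{Brenti}. When all $k_i$ equal $k$ they are called $k$-Stirling permutations.

B\'ona \cite{Bona} proved that the numbers of ascents, descents and plateaux in a random Stirling permutation are asymptotically normal, and Janson \cite{Janson} obtained their joint limit. Janson, Kuba and Panholzer \cite{JKP} refined these parameters to $j$-ascents, $j$-descents and $j$-plateaux. Using a P\'olya urn, they showed joint convergence in distribution to a normal law for every fixed $k$. Further parameters were analysed by Kuba and Panholzer \cite{KP}. For one-dimensional limit laws of this kind, with rates, see Hwang, Chern and Duh \cite{HCD} and \"Ozdemir \cite{Oz}.

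Haglund and Visontai \cite{HV} showed that the multivariate generating polynomials of generalized Stirling permutations are stable. Stability implies a multivariate central limit theorem in any fixed dimension, by Ghosh, Liggett and Pemantle \cite{GLP} and, under the optimal variance condition, Michelen and Sahasrabudhe \cite{MS}. These multivariate theorems concern weak convergence. Total variation bounds in growing dimension are known for the special case of Poisson multinomial distributions, whose generating polynomials are products of linear forms. In dimension $d$, with least covariance eigenvalue $\sigma^2$, Daskalakis, De, Kamath and Tzamos \cite{DDKT} obtained the bound $O(d^{7/2}\sigma^{-1/10})$, building on Valiant and Valiant \cite{VV}. Diakonikolas, Kane and Stewart \cite{DKS} obtained a bound that is polynomial in $d$ and optimal in $\sigma$ up to logarithms. For the multinomial distribution itself, see Carter \cite{Carter} and Ouimet \cite{Ouimet}.

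We will remove all conditions on the multiset and determine the order of the error. Let $V\in\Z^d$ have a stable generating polynomial and covariance matrix $\Sigma$. Let $\cN$ be normal with the same mean and covariances, and let $U$ be uniform on the centred unit cube. We prove in Theorem~\ref{Tgen} that
\[
\dtv(V+U,\cN)\asymp\min\bigl(1,\sqrt{\tr\Sigma^{-1}}\bigr),
\]
with absolute constants. In particular, the bounds for Poisson multinomial distributions improve to $O(\sqrt d/\sigma)$. For generalized Stirling permutations we evaluate the right-hand side in terms of $k_1,\dots,k_n$ (Theorems~\ref{Tmulti} and~\ref{Ttriple}). This gives a necessary and sufficient condition for joint normality in total variation. For $k$-Stirling permutations the condition is $k=o(\sqrt n)$. The same threshold governs the local limit theorem, where no smoothing is involved (Theorem~\ref{Tk}).

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also absolute. In particular, none of them depends on the dimension or on the multiset.

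\section{Preliminaries}

\subsection{Generalized Stirling permutations}
Fix $n\ge2$ and positive integers $k_1,\dots,k_n$. Put $\ell_m=k_1+\dots+k_m$ and $N_m=\ell_m+1$. Let $\sigma_1\dotsm\sigma_{\ell_n}$ be a uniformly random generalized Stirling permutation of $\{1^{k_1},\dots,n^{k_n}\}$, with a letter $0$ added at each end. Each of the $N_n$ gaps between consecutive letters is an \emph{ascent}, a \emph{descent} or a \emph{plateau}, according as the right letter is larger than, smaller than or equal to the left one. Their numbers are $X_n$, $Y_n$ and $Z_n$.

Following \cite{JKP}, an ascent or plateau is a \emph{$j$-ascent} or \emph{$j$-plateau} if its left letter is the $j$th copy of a positive letter. A descent is a \emph{$j$-descent} if its right letter is the $j$th copy of a positive letter. Their numbers are $X_{n,j}$, $Z_{n,j}$ and $Y_{n,j}$, respectively.

The \emph{slots} of the letter $i$ are the pairs $(i,j)$ with $0\le j\le k_i$. We assign to a gap the slot $(i,j)$, where $i$ is the larger of its two letters and $j$ is the number of copies of $i$ to its left. By the Stirling condition, the gap is an ascent if $j=0$, a descent if $j=k_i$, and a $j$-plateau otherwise.

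Given a colouring of the slots, let $V_h$ be the number of gaps of colour $h$. A colour used only by the letter $n$ has a constant count, and we omit it. The remaining colours are $0,\dots,d$, and $V=(V_0,\dots,V_d)$. We call the colouring \emph{proper} if every slot $(i,0)$ has colour $0$ and no letter has two slots of the same colour.

\begin{example}\label{Eref}
The \emph{refined colouring} has one colour for the ascents and, for each $j$, one colour for the $j$-plateaux and one for the descents from a letter of multiplicity $j$. It is proper. Let $Y'_{n,j}$ count the latter descents, and let $n_j=|\{i:k_i\ge j\}|$. Looking at the gaps before and after the $j$th copies, we find
\[
X_{n,j}=n_j-Z_{n,j}-Y'_{n,j},\qquad Y_{n,1}=n-X_n,\qquad Y_{n,j+1}=n_{j+1}-Z_{n,j}\quad(j\ge1).
\]
Thus $V$ and the family of all $X_{n,j},Y_{n,j},Z_{n,j}$ are affine functions of each other. For $k$-Stirling permutations we may give $(i,j)$ the colour $j$. Then $d=k$, and $V$ is the vector of exterior nodes studied in \cite{JKP}.
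\end{example}

\subsection{Stable polynomials}\label{Sstable}
A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. A random vector $V=(V_0,\dots,V_d)$ of nonnegative integers is \emph{homogeneous strongly Rayleigh} if $f(z)=\E\prod_jz_j^{V_j}$ is a homogeneous stable polynomial, say of degree $N$. For real $a$, the polynomial $\zeta\mapsto f(\zeta\one+a)$ then has only real zeros; here $\one=(1,\dots,1)$.

We will use the following theorem of Helton and Vinnikov \cite{HeVi}, in the form given in \cite{LPR}. \emph{Let $P(\zeta,u,v)$ be a real homogeneous polynomial of degree $N$ with $P(1,0,0)=1$, having only real zeros in $\zeta$ for all real $u,v$. Then $P=\det(\zeta I+uA+vB)$ for some real symmetric $N\times N$ matrices $A$ and $B$.}

Since $V_0$ is determined by the other coordinates, we also regard $V$ as the vector $(V_1,\dots,V_d)\in\Z^d$. Let $p$, $\mu$ and $\Sigma$ be its probability function, mean and covariance matrix. When $\Sigma$ is nonsingular, put
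\[
G=\Sigma^{-1},\qquad g_j=G_{jj},\qquad \tau=\tr G.
\]
Let $\cN\sim N(\mu,\Sigma)$ have density $\varphi$, and let $U$ be uniform on $[-\frac12,\frac12]^d$ and independent of $V$. We measure the distance to normality by
\[
\rho(V)=\dtv(V+U,\cN),\qquad \Delta(V)=\sum_{x\in\Z^d}|p(x)-\varphi(x)|.
\]
Smoothing by $U$ is the usual way to compare a lattice law with a density \cite{Carter,Ouimet}. Note that $\rho(V)$ bounds the total variation distance between $V$ and $\cN$ rounded to the nearest lattice point.

Operations on vectors are coordinatewise, and $e_j$ are the unit vectors. A vector in $\R^d$ is given the zeroth coordinate $0$; likewise $g_0=G_{0j}=0$. We write $\kappa_r(a,b,\dots)$ for the joint cumulant of the $r$ variables $a\cdot V,b\cdot V,\dots$, and put $\kappa_r(a)=\kappa_r(a,\dots,a)$ and $Q=\kappa_2$. Let $w_{ij}=-\Cov(V_i,V_j)$ for $i\ne j$, and $w_{jj}=0$. As $\sum_jV_j$ is constant,
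\begin{equation}\label{lap}
\kappa_2(e_j,a)=\sum_{i=0}^dw_{ij}(a_j-a_i),\qquad Q(a)=\sum_{i<j}w_{ij}(a_i-a_j)^2.
\end{equation}
Define further
\[
\Gamma_j(a)=\sum_{i=0}^dw_{ij}(a_i-a_j)^2,\qquad \Psi(a)=\sum_{j=0}^da_j^2\Gamma_j(a),\qquad r_j=\tr(G\Gamma_j),
\]
where quadratic forms on $\R^d$ are identified with matrices. Thus $\sum_{j=0}^d\Gamma_j=2Q$. Finally, let $T_s=\Sigma^{-1/2}\kappa_3(s,\cdot,\cdot)\Sigma^{-1/2}$, with Hilbert--Schmidt norm $\|T_s\|$. The first Edgeworth polynomial of $V$ is
\[
H(x)=\tfrac16\kappa_3(\xi)-\tfrac12\tr T_\xi,\qquad \xi=G(x-\mu).
\]

\section{An urn model for the gaps}

A random generalized Stirling permutation is built by inserting, for $m=1,\dots,n-1$, the string $(m+1)^{k_{m+1}}$ into a uniformly chosen gap. This destroys the chosen gap, creates one gap for each slot of $m+1$, and leaves the slots of the other gaps unchanged. We are led to the following extension of the urn in \cite{JKP}.

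\begin{urn}
At time $1$ the urn holds the slots of the letter $1$. To pass from time $m$ to time $m+1$, remove one of the $N_m$ slots in the urn uniformly at random, and add all slots of the letter $m+1$. Let $V(m)$ be the vector of colour counts at time $m$, so that $V=V(n)$.
\end{urn}

The next lemma is essentially due to Haglund and Visontai \cite{HV}.

\begin{lemma}\label{Lstable}
For every colouring, $V$ is homogeneous strongly Rayleigh.
\end{lemma}

\begin{proof}
The generating polynomial $f_1$ of $V(1)$ is a monomial, and $f_{m+1}$ is a monomial times $N_m^{-1}\sum_h\partial_hf_m$. Suppose that $f_m$ is stable and that all $z_h$ lie in the upper half-plane. Then the zeros of $u\mapsto f_m(z+u\one)$ lie in the open lower half-plane. By the Gauss--Lucas theorem, the derivative does not vanish at $u=0$. Hence $f_{m+1}$ is stable.
\end{proof}

Let $h_m$ be the colour removed at time $m$. It has the distribution $p_m=\E V(m)/N_m$, and $\E(a_{h_m}\mid V(m))=a\cdot V(m)/N_m$. Consequently,
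\begin{equation}\label{varrec}
\Var\bigl(a\cdot V(m+1)\bigr)=\Bigl(1-\frac2{N_m}\Bigr)\Var\bigl(a\cdot V(m)\bigr)+\Var(a_{h_m}),
\end{equation}
and therefore
\begin{equation}\label{var}
Q(a)=\sum_{m=1}^{n-1}\pi_m\Var(a_{h_m}),\qquad \pi_m=\prod_{s=m+1}^{n-1}\Bigl(1-\frac2{N_s}\Bigr).
\end{equation}

\section{Normal approximation of strongly Rayleigh vectors}

The results on Stirling permutations rest on the following theorem.

\begin{theorem}\label{Tgen}
Let $V$ be homogeneous strongly Rayleigh with $\Sigma$ nonsingular. Then
\begin{equation}\label{main}
c\min(1,\sqrt\tau)\le\rho(V)\le C\sqrt\tau.
\end{equation}
Moreover, there is an absolute constant $\tau_0>0$ such that the following holds if $\tau\le\tau_0$. The relative entropy of $V+U$ with respect to $\cN$ is at most $C\tau$, the variable $L=\log(p(V)/\varphi(V))$ satisfies
\begin{equation}\label{edge}
\E|L-H(V)|\le C\tau,\qquad \E\min(L^2,|L|)\le C\tau,
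\end{equation}
and
\begin{equation}\label{local}
\Delta(V)=\E|H(V)|+O(\tau),\qquad \Delta(V)\le C\sqrt\tau.
\end{equation}
\end{theorem}

\begin{remark}
Homogeneity is no restriction, since the homogenization of a stable polynomial with nonnegative coefficients is stable \cite[Theorem 4.5]{BBL}. The theorem thus applies to every $V\in\Z^d$ with a stable generating polynomial and nonsingular $\Sigma$. The bound $O(\sqrt d/\sigma)$ in the introduction follows from $\tau\le d/\sigma^2$.
\end{remark}

Since $p$ has total mass $1$, it will suffice to bound $p(x)$ from above. We do this by exponential tilting and a bound on the characteristic function, a combination used for Poisson multinomial distributions in \cite{DKS}. The interpretation of the covariance matrix as a graph Laplacian, as in \eqref{lap}, is used for those distributions in \cite{DDKT}.

\subsection{Cumulants}
The first assertion of the next lemma is well known \cite{BBL}. The partial fraction expansion in the proof is of the kind used for barrier functions in \cite{MSS}.

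\begin{lemma}\label{Lcum}
We have $w_{ij}\ge0$ and, for all $a\in\R^{d+1}$ and $0\le j\le d$,
\[
|\kappa_3(e_j,a,a)|\le\Gamma_j(a),\qquad |\kappa_4(a)|\le12\Psi(a).
\]
\end{lemma}

\begin{proof}
By stability, $\partial_jf/f$ has nonpositive imaginary part when all variables lie in the upper half-plane. The real rational function $(\partial_jf/f)(\zeta\one+a)$ vanishes at infinity, so
\[
\frac{\partial_jf}f(\zeta\one+a)=\int\frac{d\nu_j(y)}{\zeta+y}
\]
for a finitely supported measure $\nu_j\ge0$ on $\R$. Euler's identity $\sum_jz_j\partial_jf/f=N$ shows, on taking residues, that
\begin{equation}\label{euler}
\sum_j(a_j-y)\,\nu_j\{y\}=0\qquad\text{for every }y.
\end{equation}
Let $z=\one+ua$ with $u$ small, and $t=\log z$. By homogeneity,
\[
\sum_{r\ge0}\frac{\kappa_{r+1}(e_j,t,\dots,t)}{r!}=\frac{z_j\partial_jf(z)}{f(z)}=\int\frac{1+ua_j}{1+uy}\,d\nu_j.
\]
The coefficients of $u$, $u^2$ and $u^3$ give
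\begin{align}
\kappa_2(e_j,a)&=\int(a_j-y)\,d\nu_j,\label{c1}\\
\tfrac12\kappa_3(e_j,a,a)-\tfrac12\kappa_2(e_j,a^2)&=-\int(a_j-y)y\,d\nu_j,\label{c2}\\
\tfrac16\kappa_4(e_j,a,a,a)-\tfrac12\kappa_3(e_j,a,a^2)+\tfrac13\kappa_2(e_j,a^3)&=\int(a_j-y)y^2\,d\nu_j.\label{c3}
\end{align}
If $a=e_i$, then $f(\zeta\one+a)>0$ for $\zeta>0$, so $\nu_j$ is supported on $[0,\infty)$. Thus \eqref{c1} gives $w_{ij}\ge0$.

Since $\Gamma_j(a)=2a_j\kappa_2(e_j,a)-\kappa_2(e_j,a^2)$, equations \eqref{c1} and \eqref{c2} yield
\[
\kappa_3(e_j,a,a)+\Gamma_j(a)=2\int(a_j-y)^2\,d\nu_j\ge0.
\]
The vector $N\one-V$ has the homogeneous stable generating polynomial $f(1/z)\prod_jz_j^N$. It has the same covariances as $V$ and the opposite third cumulants. Hence also $\kappa_3(e_j,a,a)\le\Gamma_j(a)$.

Finally, multiply \eqref{c3} by $a_j$, sum over $j$ and use \eqref{euler}. We obtain
\[
\kappa_4(a)=3\kappa_3(a^2,a,a)-2\kappa_2(a,a^3)+6A,\qquad A=\sum_j\int(a_j-y)^2y^2\,d\nu_j\ge0.
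\]
By \eqref{c1} and \eqref{euler},
\[
\kappa_2(a,a^3)=\sum_j\int(a_j-y)(a_j^3-y^3)\,d\nu_j\ge\tfrac34A.
\]
Moreover, $\kappa_2(a,a^3)\le\frac32\Psi(a)$ by \eqref{lap}, and $|\kappa_3(a^2,a,a)|\le\Psi(a)$ by the bound just proved. Thus $-6\Psi(a)\le\kappa_4(a)\le12\Psi(a)$.
\end{proof}

For $t\in\R^d$, let $V^t$ have probability function proportional to $e^{t\cdot x}p(x)$. It is again homogeneous strongly Rayleigh. We mark all quantities belonging to it with a superscript $t$.

\begin{lemma}\label{Laux}
Let $\Sigma$ be nonsingular and $a,s,t\in\R^d$.
\begin{enumerate}
\item[(i)] $\sum_jg_jr_j\le2\tau$.
\item[(ii)] $\|T_s\|^2\le2\sum_js_j^2r_j\le4|s|^2+2\Psi(s)+2\tau$.
\item[(iii)] If $\max_jg_j\le1$, then $\E(a\cdot(V-\mu))^4\le27Q(a)^2$.
\item[(iv)] If $\max_j|t_j|\le1$, then $e^{-2}Q\le Q^t\le e^2Q$ and $\Psi^t\le4e^2\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ we have $\kappa_2(e_j,Ge_j)=1$, and so, with $g=(g_j)$,
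\[
r_j=\sum_iw_{ij}(g_i+g_j-2G_{ij})=2-\kappa_2(e_j,g).
\]
Hence $0\le\sum_jg_jr_j=2\tau-Q(g)$, which proves (i) and $Q(g)\le2\tau$. Also $Q(s^2)\le2\Psi(s)$, whence
\[
\sum_js_j^2r_j=2|s|^2-\kappa_2(s^2,g)\le2|s|^2+\Psi(s)+\tau.
\]
Let $v$ run through an orthonormal eigenbasis of $T_s$, and put $b=\Sigma^{-1/2}v$. The eigenvalue of $v$ is $\kappa_3(s,b,b)$. Since $\sum_j\Gamma_j(b)=2$, Lemma~\ref{Lcum} and the Cauchy--Schwarz inequality bound its square by $2\sum_js_j^2\Gamma_j(b)$. Summing over $v$ gives (ii).

For (iii), note that $a_j^2\le g_jQ(a)$. Thus $\Psi(a)\le2Q(a)^2$, and the fourth moment is $3Q(a)^2+\kappa_4(a)\le27Q(a)^2$.

For (iv), Lemma~\ref{Lcum} gives $|\frac d{du}Q^{ut}(a)|=|\kappa_3^{ut}(t,a,a)|\le2Q^{ut}(a)$, and the first claim follows. For real $x,y$, the number $(x|x|-y|y|)^2$ lies between $\frac12$ and $2$ times $(x^2+y^2)(x-y)^2$. Therefore $\Psi^t(a)\le2Q^t(a|a|)\le2e^2Q(a|a|)\le4e^2\Psi(a)$.
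\end{proof}

\subsection{Point probabilities}

\begin{lemma}\label{Lmax}
There is an absolute constant $\tau_1>0$ such that, if $\tau\le\tau_1$, then
\[
\max_xp(x)\le e^{C\tau}\det(2\pi\Sigma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta\in\R^{d+1}$, $a=\cos\theta$ and $b=\sin\theta$. By the Helton--Vinnikov theorem,
\[
f(\zeta\one+ua+vb)=\det(\zeta I+uA+vB)
\]
with $A,B$ real symmetric. The coefficient of $u^2$ in $\log f(\one+ua)$ shows that $\tr A^2=\sum_ja_j^2\E V_j-Q(a)$, and similarly for $B$. Hence $\tr(A^2+B^2)=N-Q(a)-Q(b)$. The inequality $x\le e^{x-1}$, applied to the eigenvalues of $(A+iB)(A+iB)^*$, gives
\[
|f(e^{i\theta})|^2=|\det(A+iB)|^2\le e^{-Q(a)-Q(b)}.
\]
By \eqref{lap} and Fourier inversion, with $\theta_0=0$,
\[
p(x)\le J(w):=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\exp\Bigl(-\sum_{l<m}w_{lm}\bigl(1-\cos(\theta_l-\theta_m)\bigr)\Bigr)\,d\theta.
\]

Now let $w_{lm}\ge0$ be arbitrary weights, and define $Q$, $\Sigma$, $\tau$, etc.\ by \eqref{lap}. We show by induction on $d$ that
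\[
E(w):=\log\bigl(J(w)\sqrt{\det(2\pi\Sigma)}\bigr)\le2C_1\tau\qquad\text{if }\tau\le\tau_1,
\]
for a suitable absolute constant $C_1$. The case $d=0$ is trivial. Since $\sum_jr_j=2d$, we can choose $j\ge1$ with $r_j\le2$. Let $W=\Sigma_{jj}=\sum_lw_{jl}$, so that $1/W\le g_j\le\tau_1$. For $l,m\ne j$ put
\[
\tilde w_{lm}=\frac{w_{jl}w_{jm}}W,\qquad K=\sum_{l<m}\tilde w_{lm}\bigl(1-\cos(\theta_l-\theta_m)\bigr).
\]
Then $|\sum_lw_{jl}e^{i\theta_l}|^2=W^2-2WK$. Averaging the factors that contain $\theta_j$ therefore gives $e^{-W}I_0(\sqrt{W^2-2WK})$, where $I_0$ is the modified Bessel function.

We recall from \cite{Watson} that $I_0(\sqrt u)=\prod_\nu(1+u/\gamma_\nu^2)$ with $\gamma_\nu$ real, so $\log I_0(\sqrt u)$ is concave. Further, as $W\to\infty$,
\[
e^{-W}I_0(W)=\frac{1+O(1/W)}{\sqrt{2\pi W}},\qquad \frac{I_0'(W)}{I_0(W)}=1-\frac1{2W}+O(W^{-2}).
\]
For $\tau_1\le\frac12$ small enough, the average is thus at most $(2\pi W)^{-1/2}e^{C/W}e^{-(1-1/W)K}$. Consequently,
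\begin{equation}\label{step}
J(w)\le(2\pi W)^{-1/2}e^{C/W}J(w'),\qquad w'_{lm}=w_{lm}+(1-1/W)\tilde w_{lm}\quad(l,m\ne j).
\end{equation}

Let $\widetilde\Sigma$, $\Sigma'$ and $\Sigma''$ be the matrices belonging to the weights $\tilde w$, $w'$ and $w+\tilde w$ on the indices other than $j$. We have the star--mesh identity
\[
\Gamma_j(a)=W\Bigl(a_j-W^{-1}\sum_lw_{jl}a_l\Bigr)^2+\sum_{l<m}\tilde w_{lm}(a_l-a_m)^2.
\]
It shows that $\Sigma''$ is the Schur complement of the entry $W$ in $\Sigma$. Thus $\det\Sigma=W\det\Sigma''$, and $(\Sigma'')^{-1}$ is $G$ with row and column $j$ deleted. It also shows that the eigenvalues of $(\Sigma'')^{-1}\widetilde\Sigma$, which lie in $[0,1]$, have sum at most $r_j\le2$. Since $\Sigma'=\Sigma''-\widetilde\Sigma/W$, we get
\[
\log\det\Sigma''-\log\det\Sigma'\le\frac4W,\qquad
\tau':=\tr(\Sigma')^{-1}\le\frac{\tau-g_j}{1-g_j}\le\tau-\frac{g_j}2.
\]
By \eqref{step} and the induction hypothesis, $E(w)\le C_1g_j+E(w')\le C_1g_j+2C_1\tau'\le2C_1\tau$.
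\end{proof}

We put $\tau_0=e^{-2}\tau_1$ and
\[
\Theta(s)=\tau+|s|^2+\sum_j(s_j^2+g_j)\bigl(\Gamma_j(s)+r_j\bigr).
\]

\begin{lemma}\label{Lpoint}
If $\tau\le\tau_0$, $x\in\Z^d$ and $\xi=G(x-\mu)$, then
\[
p(x)\le\varphi(x)\exp\bigl(H(x)+C\Theta(\xi)\bigr).
\]
\end{lemma}

\begin{proof}
Let $t_j$ be the point of $[-1,1]$ nearest to $\xi_j$, and put $y=\xi-t$. Then $|t_j|\le|\xi_j|$ and $\Gamma_j(t)\le\Gamma_j(\xi)$, so $\Theta(t)\le\Theta(\xi)$. Also $|y_j|\le\xi_j^2$. Further, $|y_i-y_j|\le|\xi_i-\xi_j|$, and $y_i-y_j=0$ unless $\xi_i^2+\xi_j^2>1$. Hence $Q(y)\le\Psi(\xi)\le\Theta(\xi)$.

With $\Lambda(t)=\log\E e^{t\cdot(V-\mu)}$, we have $p(x)=e^{\Lambda(t)-\kappa_2(t,\xi)}p^t(x)$. By Lemma~\ref{Laux}(iv), $\tau^t\le e^2\tau\le\tau_1$. Lemma~\ref{Lmax} applied to $V^t$ thus gives
\begin{equation}\label{tilt}
\log\frac{p(x)}{\varphi(x)}\le\Lambda(t)-\tfrac12Q(t)+\tfrac12Q(y)-\tfrac12\bigl(F(1)-F(0)\bigr)+C\tau,
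\end{equation}
where $F(u)=\log\det\Sigma^{ut}$. Taylor's formula, Lemma~\ref{Lcum} and Lemma~\ref{Laux}(iv) show that
\begin{equation}\label{taylor}
\Lambda(t)-\tfrac12Q(t)\le\tfrac16\kappa_3(t)+C\Psi(t).
\end{equation}

Next, $F'(0)=\tr T_t$ and, for $0\le u\le1$,
\[
F''(u)=\E\,\kappa_4^{ut}(t,t,a,a)-\|T_t^{ut}\|^2,\qquad a\sim N(0,G^{ut}).
\]
By Lemma~\ref{Laux}(ii) and (iv), $\|T^{ut}_t\|^2\le C\Theta(t)$. For the first term we use
\[
12\kappa_4(t,t,a,a)=\kappa_4(t+a)+\kappa_4(t-a)-2\kappa_4(t)-2\kappa_4(a).
\]
Together with $|\kappa_4^{ut}|\le C\Psi$, this yields
\[
|\kappa_4^{ut}(t,t,a,a)|\le C\sum_j(t_j^2+a_j^2)\bigl(\Gamma_j(t)+\Gamma_j(a)\bigr).
\]
Since $a$ is normal with covariance matrix at most $e^2G$, we have $\E a_j^2\le Cg_j$, $\E\Gamma_j(a)\le Cr_j$ and $\E a_j^2\Gamma_j(a)\le Cg_jr_j$. It follows that $|F''(u)|\le C\Theta(t)$, and so
\begin{equation}\label{logdet}
F(1)-F(0)\ge\tr T_t-C\Theta(t).
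\end{equation}

It remains to replace $t$ by $\xi$. Lemma~\ref{Lcum} implies $|\tr T_{e_j}|\le r_j$ and, by polarization, $|\kappa_3(e_j,a,b)|\le\sqrt{\Gamma_j(a)\Gamma_j(b)}$. Hence
\begin{align*}
|\tr T_\xi-\tr T_t|&\le\sum_j\xi_j^2r_j\le\Theta(\xi),\\
|\kappa_3(\xi)-\kappa_3(t)|&=|\kappa_3(y,\xi,\xi)+\kappa_3(y,\xi,t)+\kappa_3(y,t,t)|\le3\Psi(\xi).
\end{align*}
Inserting these bounds, \eqref{taylor} and \eqref{logdet} in \eqref{tilt} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{Tgen}}
From now on $\xi=G(V-\mu)$, which has mean $0$ and covariance matrix $G$.

Suppose first that $\tau\le\tau_0$. We have $\E\xi_j^2=g_j$ and $\E\Gamma_j(\xi)=r_j$. By Lemma~\ref{Laux}(iii) and the Cauchy--Schwarz inequality, $\E\xi_j^2\Gamma_j(\xi)\le27g_jr_j$. Thus $\E\Theta(\xi)\le C\tau$ by Lemma~\ref{Laux}(i). Moreover, $\E\tr T_\xi=0$. Both $\E\kappa_3(\xi)$ and $\E\|T_\xi\|^2$ equal the sum of the squares of all third moments of $\Sigma^{-1/2}(V-\mu)$. So $0\le\E H(V)\le\tau$ by Lemma~\ref{Laux}(i) and (ii), and Lemma~\ref{Lpoint} gives
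\[
\E L\le C\tau.
\]
We have $\E\log\varphi(x+U)=\log\varphi(x)-\tau/24$ for each $x$. The relative entropy of $V+U$ with respect to $\cN$ is therefore $\E L+\tau/24\le C\tau$. Pinsker's inequality gives the upper bound in \eqref{main}, which is trivial for $\tau>\tau_0$.

Let $S=\sum_{x\in\Z^d}\varphi(x)$, and let $S_0$ be the part of this sum where $p(x)=0$. By Jensen's inequality, $\varphi(x)\le e^{\tau/24}\E\varphi(x+U)$, so $S\le e^{\tau/24}$. Since $\E e^{-L}=S-S_0$,
\begin{equation}\label{key}
0\le S_0+\E(e^{-L}-1+L)=S-1+\E L\le C\tau.
\end{equation}
In particular $\E L\ge-C\tau$. The nonnegative variable $H(V)+C\Theta(\xi)-L$ thus has mean $O(\tau)$, which proves the first part of \eqref{edge}. The second part follows from \eqref{key}, because $\min(L^2,|L|)\le e\,(e^{-L}-1+L)$. It implies $\E|L|\le C\sqrt\tau$. By \eqref{key} again,
\[
\Delta(V)=S_0+\E|1-e^{-L}|=\E|L|+O(\tau),
\]
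and \eqref{local} follows.

We turn to the lower bound in \eqref{main}, for arbitrary $\tau$. Suppose that $\max_jg_j\le1$. For $u$ in the centred unit cube we have $\varphi(x-u)/\varphi(x+u)=e^{2v}$, where $v=u\cdot G(x-\mu)$. Hence
\[
|p(x)-\varphi(x+u)|+|p(x)-\varphi(x-u)|\ge p(x)\bigl(1-e^{-2|v|}\bigr).
\]
Integrating over $u$ and summing over $x$, we obtain $\rho(V)\ge\frac14\E(1-e^{-2|U\cdot\xi|})$. Now $\E(U\cdot\xi)^2=\tau/12$, and $\E(U\cdot\xi)^4\le C\E|\xi|^4\le C\tau^2$ by Lemma~\ref{Laux}(iii). By the Paley--Zygmund inequality, $\P(|U\cdot\xi|\ge c\sqrt\tau)\ge c$. The bound follows.

Suppose instead that $g_j>1$ for some $j$. Given its other coordinates, $\cN_j$ is normal with variance $1/g_j<1$. The density of $V+U$, as a function of the $j$th coordinate, is constant on the unit intervals centred at the integers. The $L^1$-distance from a normal density to such step functions is at least half the distance to its own averages over these intervals. The latter distance is positive, continuous in the parameters and periodic in the mean, and it tends uniformly to $2$ as the variance tends to $0$. It is therefore bounded below for variances at most $1$. Integrating over the other coordinates gives $\rho(V)\ge c$. \qed

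\section{The joint distribution of ascents, descents and plateaux}

\subsection{Arbitrary multisets}
For a proper colouring, let $\mathcal I_h$ be the set of letters $i<n$ that have a slot of colour $h$. Define
\[
q_i=\prod_{s=i}^{n-1}\frac{\ell_s}{\ell_s+1},\qquad v_h=\sum_{i\in\mathcal I_h}q_i(1-q_i),\qquad \delta^2=\sum_{h=1}^d\frac1{v_h}.
\]

\begin{theorem}\label{Tmulti}
For every multiset and every proper colouring, $\Sigma$ is nonsingular and
\[
\rho(V)\asymp\min(1,\delta).
\]
If $\delta\le c$, then also $\Delta(V)\le C\delta$. In particular, for the refined colouring, which records all numbers of $j$-ascents, $j$-descents and $j$-plateaux, $\rho(V)\to0$ along a sequence of multisets if and only if $\delta\to0$.
\end{theorem}

\begin{proof}
A given slot of the letter $i$ is in the urn at time $m\ge i$ with probability $\prod_{s=i}^{m-1}(1-1/N_s)$. As the colouring is proper, $p_m(h)\le p_m(0)$ for all $h$. For $a\in\R^d$ and $h\ge1$ it follows that
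\[
\Var(a_{h_m})\ge\frac{p_m(0)p_m(h)}{p_m(0)+p_m(h)}\,a_h^2\ge\frac12p_m(h)a_h^2.
\]
Put $u_h=\sum_{m<n}\pi_mp_m(h)$. By \eqref{var}, $Q(a)\ge\frac12u_ha_h^2$ and $Q(e_h)\le u_h$.

The contribution of a letter $i\in\mathcal I_h$ to $u_h$ telescopes:
\[
\sum_{m=i}^{n-1}\frac{\pi_m}{N_m}\prod_{s=i}^{m-1}\Bigl(1-\frac1{N_s}\Bigr)=q_i-q_i',\qquad q_i'=\prod_{s=i}^{n-1}\Bigl(1-\frac2{N_s}\Bigr).
\]
Here $q_i-q_i'$ is the probability that, of two given slots of $i$, the first survives until time $n$ and the second does not. It is thus at most $\min(q_i,1-q_i)\le2q_i(1-q_i)$. Also $q_i'\le q_i^2$. Hence $0<v_h\le u_h\le2v_h$, and $\Sigma$ is nonsingular. Since $g_h=\max_{a\ne0}a_h^2/Q(a)$, we get $1/u_h\le g_h\le2/u_h$, and so $\frac12\delta^2\le\tau\le2\delta^2$. The result follows from Lemma~\ref{Lstable} and Theorem~\ref{Tgen}.
\end{proof}

The three classical parameters correspond to a colouring that in general is not proper.

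\begin{theorem}\label{Ttriple}
Let $V=(X_n,Y_n,Z_n)$, and suppose that $k_i\ge2$ for some $i<n$. Then
\[
\rho(V)\asymp\min\bigl(1,(\Var Z_n)^{-1/2}\bigr).
\]
If all $k_i\ge2$, then $\Var Z_n\asymp\sum_{m<n}m/\ell_m$.
\end{theorem}

\begin{proof}
By \eqref{var}, $\Var Z_n>0$. Reversing the permutation interchanges $X_n$ and $Y_n$, so $w_{02}=w_{12}=\frac12\Var Z_n$. Thus $Q(a)\ge\frac12\bigl(a_2^2+(a_1-a_2)^2\bigr)\Var Z_n$ for $a\in\R^2$, while $Q(e_2)=\Var Z_n$. This gives $1\le\tau\Var Z_n\le6$, and Theorem~\ref{Tgen} applies.

If all $k_i\ge2$, then $p_m(0)=p_m(1)\le\frac13$. Since $N_s\ge s+1$, a slot of $i$ survives until time $m$ with probability at least $i/m$. Hence $m/2\le N_mp_m(0)\le m$, and by \eqref{var},
\[
\Var Z_n=\sum_{m<n}2\pi_mp_m(0)\bigl(1-2p_m(0)\bigr)\asymp\sum_{m<n}\pi_m\frac m{N_m}.
\]
Let $m_0\ge1$ be minimal with $\sum_{m_0<s<n}1/N_s\le1$. Then $e^{-4}\le\pi_m\le1$ for $m\ge m_0$. If $m_0>1$, minimality gives $\sum_{m_0\le m<n}m/N_m\ge m_0\ge\sum_{m<m_0}m/N_m$. The factors $\pi_m$ may therefore be omitted.
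\end{proof}

\begin{example}
Let $k_i=\lceil2i^\alpha\rceil$ with $\alpha\ge0$ fixed. Then $\rho(X_n,Y_n,Z_n)\to0$ if and only if $\alpha\le1$. For $\alpha=1$ the distance has exact order $(\log n)^{-1/2}$.
\end{example}

\subsection{$k$-Stirling permutations}
Let all $k_i=k$, and use the refined colouring of Example~\ref{Eref}. Let $\eta_0,\dots,\eta_k$ be independent standard normal variables with average $\bar\eta$, and put
\[
M_k=\sum_{j=0}^k(\eta_j-\bar\eta)^3.
\]

\begin{theorem}\label{Tk}
The following hold for random $k$-Stirling permutations of order $n\ge2$.
\begin{enumerate}
\item[(i)] For all $k\ge1$, we have $\rho(V)\asymp\min(1,k/\sqrt n)$.
\item[(ii)] For $2\le k\le c\sqrt n$, we have $\Delta(V)\asymp k/\sqrt n$ and
\[
\Delta(V)=\frac{k-1}{6(k+3)}\sqrt{\frac{(k+1)(k+2)}{kn}}\;\E|M_k|+O\Bigl(\bigl(k/\sqrt n\bigr)^{3/2}\Bigr).
\]
In particular, $\Delta(V)\sim k/\sqrt{3\pi n}$ if $k\to\infty$ and $k=o(\sqrt n)$.
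\item[(iii)] If $n\to\infty$ and $k=k(n)\ge1$ is arbitrary, then $\Delta(V)\to0$ if and only if $k=o(\sqrt n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Now $N_m=km+1$, and $p_m$ is uniform on $\{0,\dots,k\}$. Let $\sum_ja_j=0$. By \eqref{varrec}, $\Var(a\cdot V(m))=\frac{s_m}{k+1}\sum_ja_j^2$, where $s_1=0$ and $s_{m+1}=(1-2/N_m)s_m+1$. Hence
\[
s_m=\frac{N_m}{k+2}-\varepsilon_m,\qquad \varepsilon_m=\frac{k+1}{k+2}\prod_{l=1}^{m-1}\Bigl(1-\frac2{N_l}\Bigr)\in[0,1],
\]
and $(m-1)/3\le s_m\le m-1$. With $\lambda=s_n/(k+1)$ we obtain
\begin{equation}\label{cov}
\Cov(V_i,V_j)=\lambda\Bigl(\delta_{ij}-\frac1{k+1}\Bigr),\qquad \det\Sigma=\frac{\lambda^k}{k+1},\qquad \tau=\frac{2k}\lambda\asymp\frac{k^2}n.
\end{equation}
Thus (i) follows from Theorem~\ref{Tgen}.

\smallskip
(ii) Again let $\sum_ja_j=0$, so that $a\cdot V(m+1)=a\cdot V(m)-a_{h_m}$. Expand the cube, and use
\[
\E(a_{h_m}^r\mid V(m))=\frac{a^r\cdot V(m)}{N_m},\qquad \Cov\bigl(a\cdot V(m),a^2\cdot V(m)\bigr)=\frac{s_m}{k+1}\sum_ja_j^3.
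\]
By induction, $\E(a\cdot V(m))^3=-\frac{b_m}{k+1}\sum_ja_j^3$, where $b_1=0$ and
\[
b_{m+1}=\Bigl(1-\frac3{N_m}\Bigr)b_m+1-\frac{3s_m}{N_m}.
\]
The difference $\varepsilon'_m=b_m-\frac{(k-1)N_m}{(k+2)(k+3)}$ satisfies $\varepsilon'_{m+1}=(1-3/N_m)\varepsilon'_m+3\varepsilon_m/N_m$. Since $N_m\ge3$ and $|\varepsilon'_1|\le1$, we have $|\varepsilon'_m|\le1$ for all $m$. Thus
\[
\beta:=\frac{b_n}{s_n}=\frac{k-1}{k+3}+O(1/n),\qquad \lambda=\frac{kn}{(k+1)(k+2)}\bigl(1+O(1/n)\bigr).
\]
Write $x_0=N_n-\sum_{j\ge1}x_j$ and $\bar x_j=x_j-N_n/(k+1)$. If $\xi=G(x-\mu)$, then $\bar x/\lambda$ differs from $\xi$ by a multiple of $\one$. Further, $\tr T_a=\E\kappa_3(a,\xi,\xi)$ with $x=V$, and this vanishes because all $V_j$ have the same variance. Consequently,
\[
H(x)=-\frac\beta{6\lambda^2}\sum_{j=0}^k\bar x_j^3,
\]
and $H(\cN)$ is distributed as $-\beta M_k/(6\sqrt\lambda)$. Wick's formula gives $\E M_k^2=6k(k-1)/(k+1)$, so $\E H(\cN)^2\le C\tau$.

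We may assume $\tau\le\tau_0$, and hence $k\le\lambda$. Put $U_0=-\sum_{j\ge1}U_j$. Then $\E|(\bar V_j+U_j)^3-\bar V_j^3|$ is $O(\lambda)$ for $j\ge1$, and is $O(\lambda\sqrt k+k\sqrt\lambda+k^{3/2})=O(k\lambda)$ for $j=0$. It follows that $\E|H(V+U)-H(V)|\le C\tau$.

Couple $V+U$ and $\cN$ so that they agree outside an event $\mathcal A$ with $\P(\mathcal A)\le C\sqrt\tau$. By \eqref{edge}, $\E(|L-H(\cN)|;\mathcal A^c)\le C\tau$. By \eqref{edge} and the Cauchy--Schwarz inequality,
\[
\E\bigl(|L|+|H(\cN)|;\mathcal A\bigr)\le C\sqrt{\tau\,\P(\mathcal A)}+C\tau\le C\tau^{3/4}.
\]
As $\Delta(V)=\E|L|+O(\tau)$, we conclude that $\Delta(V)=\E|H(\cN)|+O(\tau^{3/4})$. This is the stated formula.

Finally, $M_k=\sum_j(\eta_j^3-3\eta_j)+O_{\mathrm p}(1)$ as $k\to\infty$. So $M_k/\sqrt{6k}$ tends to a standard normal variable, with bounded second moments, and $\E|M_k|\sim\sqrt{12k/\pi}$. Since $\E|M_k|>0$ for each $k\ge2$, the remaining claims follow.

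\smallskip
(iii) Sufficiency follows from \eqref{local} and \eqref{cov}. For necessity we may pass to a subsequence on which $k\ge\varepsilon\sqrt n$ for some $\varepsilon>0$.

If $k>18n$, then $2\pi e\lambda<1$. Since $\E Q(G(V-\mu))=k$, some lattice point $x$ has $Q(G(x-\mu))\le k$. There $\varphi(x)\ge\sqrt{k+1}\,(2\pi e\lambda)^{-k/2}\ge\sqrt2$, and thus $\Delta(V)\ge\sqrt2-1$.

Let now $k\le18n$. The vector $D=n\one-V$ counts the colours $h_1,\dots,h_{n-1}$. We use the chain rule, and bound each relative entropy by the $\chi^2$-divergence. This shows that the relative entropy of $(h_m)$ with respect to an independent uniform sequence is at most
\[
\sum_{m<n}\frac{k+1}{N_m^2}\sum_j\Var V_j(m)=\sum_{m<n}\frac{ks_m}{N_m^2}\le\frac{1+\log n}k\to0.
\]
We may therefore replace $D$ by a multinomial vector with $n-1$ trials and equal probabilities.

Form $\lfloor(k+1)/4\rfloor$ disjoint groups of four coordinates. Call a group \emph{active} if its sum $s$ is even and $2\le s\le C_2n/k$. For large $n$, each group sum is binomial with mean at least $\frac15$ and success probability $o(1)$. If the constant $C_2$ is large enough, a group is thus active with probability at least $c$. Hence the event $\mathcal B$ that at least $c_2k$ groups are active has probability at least $c$, for a suitable constant $c_2>0$. Let
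\[
R=\sum_{\text{active groups}}s^{-3/2}\sum_{j\text{ in the group}}(D_j-s/4)^3.
\]
Given all group sums, the terms of the outer sum are independent. They have means $\frac38s^{-1/2}\ge c\sqrt{k/n}$ and bounded third absolute moments. Their variances are bounded below, being positive for each $s\ge2$ and having a positive limit as $s\to\infty$. On $\mathcal B$, the conditional mean of $R$ is thus at least $c\varepsilon$ times its conditional standard deviation. By the Berry--Esseen theorem,
\begin{equation}\label{skew}
\liminf_{n\to\infty}\bigl(\P(\mathcal B,R>0)-\P(\mathcal B,R<0)\bigr)>0.
\end{equation}
On the other hand, in the coordinates $D$, the density $\varphi$ is a function of $\sum_jD_j^2$ on the lattice $\{D\in\Z^{k+1}:\sum_jD_j=n-1\}$. Replacing $D_j$ by $s/2-D_j$ in every active group is an involution of this lattice. It preserves $\sum_jD_j^2$ and the group sums, and it changes the sign of $R$. So $\varphi$ has the same sum over the two sets in \eqref{skew}, and therefore $\liminf\Delta(V)>0$.
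\end{proof}

\begin{remark}
For fixed $k$, part (i) and \eqref{cov} contain the joint limit law of \cite{JKP}, since $\lambda/n\to k/((k+1)(k+2))$. For the Stirling permutations of Gessel and Stanley we have $k=2$ and $\E|M_2|=\sqrt{3/\pi}$, so part (ii) gives
\[
\Delta(X_n,Y_n,Z_n)\sim(50\pi n)^{-1/2}.
\]
The case $k=1$ is exceptional in (ii): the third cumulant vanishes by symmetry, and \eqref{local} gives $\Delta(V)=O(1/n)$.
\end{remark}

\begin{remark}
By Theorem~\ref{Ttriple}, for $k\ge2$ the triple $(X_n,Y_n,Z_n)$ remains asymptotically normal as long as $k=o(n)$. The refined parameters thus cease to be jointly normal much earlier. We have not determined the limits of $\rho(V)$ and $\Delta(V)$ when $k/\sqrt n$ tends to a positive constant.
\end{remark}

\end{document}
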